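\documentclass[12pt, a4paper, leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{times}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Phic}{\Phi_{\mathrm{c}}}
\newcommand{\nablaa}{\nabla^a}
\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The dual modular with generalized Orlicz growth]{A short proof of the modular formula in bounded variation spaces with generalized Orlicz growth}
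\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eleuteri, Harjulehto and H\"ast\"o showed that the generalized Orlicz dual modular of a
$\BV$-function is the sum of an absolutely continuous term and a singular term weighted by the
recession function. We give a short, elementary proof which treats both terms at once and tests only
with cut-offs of constant vectors. Three of the original hypotheses are not needed. One of them is
the continuity of the $\Phi$-function, whose removal was left as an open problem.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Variational denoising of an image $u:\Omega\to\R$ balances closeness to the data against an energy
of the derivative $Du$. The total variation, used by Rudin, Osher and Fatemi \cite{RudOF92}, preserves
edges but tends to turn smooth regions into steps. One remedy is to let the energy depend on the
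location. Chen, Levine and Rao \cite{CheLR06} did this with a variable exponent for small gradients.
Harjulehto, H\"ast\"o and Latvala \cite{HarHL08} studied $t^{p(x)}$ with an exponent that reaches
$1$, and Harjulehto and H\"ast\"o \cite{HarH21} studied the double phase energy $t+a(x)t^2$.

Eleuteri, Harjulehto and H\"ast\"o \cite{EleHH25} unified these models by means of the
\emph{dual modular}
\begin{equation}\label{eq:dualModular}
\rho_{V,\phi}(u):=\sup\bigg\{\int_\Omega u\divop w-\phi^*(x,|w|)\,dx \,\Big|\, w\in C^1_0(\Omega;\Rn)\bigg\}
\end{equation}
of a generalized $\Phi$-function $\phi$. Their main result \cite[Theorem~6.4]{EleHH25} states that
\[
\rho_{V,\phi}(u)=\rho_\phi(|\nablaa u|)+\int_\Omega\phi'_\infty\,d|D^su|
\]
for $u\in\BV(\Omega)$, where $\phi'_\infty$ is the recession function. They assume that $\phi$ is
convex and satisfies restricted (VA1), and also that it is jointly continuous, normalized by (A0) and
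doubling in the sense of (aDec). The formula is a key ingredient in the Euler--Lagrange equations of
G\'orny, {\L}asica and Matsoukas \cite{GorLM_pp}.

The proof in \cite{EleHH25} has three parts. The singular term is reached through the level sets of
lower semicontinuous minorants of $\phi'_\infty$. The absolutely continuous term is reached by
reducing to continuous gradients and mollifying $\phi'$ in both variables. The two test functions are
then glued, with separate arguments when one of the terms is infinite. The mollification uses the
continuity of $\phi$, and the authors ask whether this assumption can be removed. Bertazzoni, Davoli,
Ricc\`o and Zappale \cite[Theorem~3.14]{BerDRZ_pp} follow the same scheme for functions of bounded
deformation, and they too assume continuity.

In this note we prove the formula in one step (Theorem~\ref{thm:main}), assuming only that
$\phi\in\Phic(\Omega)$ satisfies restricted (VA1). With respect to the measure $dx+|D^su|$, the
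right-hand side is the integral of a pointwise supremum over countably many constant vectors. We keep
finitely many of these vectors and place each on a compact set where it is the best one. The cut-offs
of this step function are eventually constant at every point. Hence passing to the limit requires
neither continuity nor doubling, and infinite values need no separate treatment.

The ingredients have the following origins. Conjugates of integral functionals on continuous functions
were computed in general settings by Rockafellar \cite{Roc71}, Bouchitt\'e and Valadier
\cite{BouV88} and Perkki\"o \cite{Per_pp}. Viewing such a formula as an interchange of supremum and
integral comes from this theory, especially from \cite{BouV88}. Localizing a countable supremum to
disjoint sets is a standard device in lower semicontinuity proofs, see
\cite[Theorem~2.34 and Lemma~2.35]{AmbFP00}. Our only lemma condenses arguments from Lemma~6.1 and
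Proposition~6.2 of \cite{EleHH25}. The contribution here is the observation that this lemma and
that device suffice. None of the results just mentioned is invoked: beyond basic measure
theory, we use only the identity $\phi^{**}=\phi$.

Section~\ref{sect:background} contains the definitions, Section~\ref{sect:auxiliary} the lemma, and
Section~\ref{sect:formula} the proof of the formula.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sect:background}

\subsection*{Notation and terminology}
The set $\Omega\subset\Rn$ is open and bounded, and $C^1_0$ denotes the compactly supported
$C^1$-functions. ``Increasing'' means non-decreasing. A \emph{modulus of continuity} is an increasing
function $\omega:[0,\infty)\to[0,\infty]$ with $\omega(0)=\omega(0^+)=0$.

\subsection*{Generalized $\Phi$-functions}
As in \cite{EleHH25}, the conditions are imposed at every point, since they are used with
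singular measures.

\begin{defn}
A function $\phi:\Omega\times[0,\infty)\to[0,\infty]$ belongs to $\Phic(\Omega)$ if
\begin{itemize}
\item $\phi(\cdot,|v|)$ is Lebesgue measurable whenever $v$ is;
\item for every $x\in\Omega$, the function $\phi(x,\cdot)$ is increasing, convex and left-continuous,
with $\phi(x,0)=\phi(x,0^+)=0$ and $\phi(x,t)\to\infty$ as $t\to\infty$.
\end{itemize}
Its \emph{modular} is $\rho_\phi(v):=\int_\Omega\phi(x,|v|)\,dx$. Its \emph{conjugate} and
\emph{recession function} are
\[
\phi^*(x,s):=\sup_{t\ge0}\big(st-\phi(x,t)\big)
\qquad\text{and}\qquad
\phi'_\infty(x):=\lim_{t\to\infty}\frac{\phi(x,t)}t .
\]
\end{defn}

By convexity, $\phi(x,t)/t$ is increasing in $t$. Thus the limit exists and
$\phi(x,t)\le\phi'_\infty(x)\,t$ for $t>0$, which gives $\phi^*(x,s)=\infty$ for $s>\phi'_\infty(x)$.
The function $\phi^*(x,\cdot)$ is increasing and vanishes at $0$. The supremum defining it may be
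taken over rational $t$, so $\phi^*(\cdot,|v|)$ is measurable whenever $v$ is.

The Fenchel--Moreau theorem \cite[Corollary~2.6.3]{DieHHR11} says that
$\phi(x,t)=\sup_{s\ge0}(st-\phi^*(x,s))$ for all $t\ge0$. Discarding the terms equal to $-\infty$,
we have
\begin{equation}\label{eq:biconjugate}
\phi(x,t)=\sup\big\{st-\phi^*(x,s)\,\big|\,s\in[0,\infty),\ s\le\phi'_\infty(x)\big\}.
\end{equation}

\begin{defn}[{\cite[Section~3]{EleHH25}}]
We say that $\phi\in\Phic(\Omega)$ satisfies \emph{restricted} (VA1) if for every $K>0$ there are
$\beta\in(0,1]$ and a modulus of continuity $\omega$ such that the following hold whenever
$x,y\in\Omega$ and $\phi(y,t)\le K|x-y|^{-n}$:
\begin{itemize}
\item $\phi(x,\beta t)\le\phi(y,t)+1$ (this is condition (A1));
\item $\phi\big(x,\frac t{1+\omega(|x-y|)}\big)\le\phi(y,t)+\omega(|x-y|)$, provided that
$\phi'_\infty(x)<\infty$ or $\phi'_\infty(y)<\infty$.
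\end{itemize}
\end{defn}

\subsection*{Functions of bounded variation}
A function $u\in L^1(\Omega)$ belongs to $\BV(\Omega)$ if there is a finite $\Rn$-valued Radon measure
$Du$ with $\int_\Omega u\divop w\,dx=-\int_\Omega w\cdot dDu$ for all $w\in C^1_0(\Omega;\Rn)$. We
write its Lebesgue decomposition as $Du=\nablaa u\,dx+D^su$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An auxiliary result}\label{sect:auxiliary}

The regularity of $\phi$ is needed only for the next lemma, which identifies $\phi'_\infty$ as the
threshold for the size of test functions.

\begin{lem}\label{lem:threshold}
Let $\phi\in\Phic(\Omega)$ satisfy restricted \textup{(VA1)}.
\begin{enumerate}
\item For every $s\ge0$, the set $\{\phi'_\infty>s\}$ is open and $\phi^*(\cdot,s)$ is locally
bounded in it.
\item If $w\in C(\Omega;\Rn)$ and $\rho_{\phi^*}(|w|)<\infty$, then $|w|\le\phi'_\infty$ everywhere in
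$\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $x\in\Omega$. Call $\beta\in(0,1]$ \emph{admissible} if, for all $y\ne x$ in some neighborhood of
$x$ and all $t\ge0$,
\begin{equation}\label{eq:admissible}
\phi(y,t)\le|x-y|^{-n}\quad\Longrightarrow\quad\phi(x,\beta t)\le\phi(y,t)+1,
\end{equation}
and the same holds with $x$ and $y$ interchanged. By restricted (VA1) with $K=1$, some $\beta$ is
admissible, and every $\beta<1$ is admissible if $\phi'_\infty(x)<\infty$.

(1) Let $s<\phi'_\infty(x)$. Whether or not $\phi'_\infty(x)$ is finite, there is an admissible
$\beta$ with $s<\beta\phi'_\infty(x)$. Choose $t>0$ with $\phi(x,\beta t)>st+1$. Then
\[
\phi(y,t)>st\quad\text{for all $y$ near $x$,}
\]
since otherwise \eqref{eq:admissible} would give $\phi(x,\beta t)\le st+1$ as soon as
$st\le|x-y|^{-n}$. For these $y$ it follows that $\phi'_\infty(y)>s$ and that $s\tau-\phi(y,\tau)<0$
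when $\tau\ge t$. Hence $\phi^*(y,s)\le st$.

(2) Suppose that $a:=\phi'_\infty(x)<s<|w(x)|$, and choose an admissible $\beta$ with $\beta s>a$. For
$y\ne x$ near $x$ we have $|w(y)|>s$. With $t:=\frac1s|x-y|^{-n}$ we also have
$\phi(x,t)\le at\le|x-y|^{-n}$, so $\phi(y,\beta t)\le at+1$. Therefore
\[
\phi^*(y,|w(y)|)\ge s\beta t-\phi(y,\beta t)\ge\frac{\beta s-a}{s\,|x-y|^n}-1 .
\]
The right-hand side is not integrable near $x$, which contradicts $\rho_{\phi^*}(|w|)<\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The formula for the dual modular}\label{sect:formula}

The following theorem contains \cite[Theorem~6.4]{EleHH25}. Both sides may be infinite, and
$\phi'_\infty$ is a Borel function by Lemma~\ref{lem:threshold}(1).

\begin{thm}\label{thm:main}
Let $\phi\in\Phic(\Omega)$ satisfy restricted \textup{(VA1)}. For every $u\in\BV(\Omega)$,
\[
\rho_{V,\phi}(u)=\rho_\phi(|\nablaa u|)+\int_\Omega\phi'_\infty\,d|D^su|.
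\]
\end{thm}

\begin{proof}
Let $S$ be a Borel set of Lebesgue measure zero on which $D^su$ is concentrated, and let $\mu$ be the
completion of the finite measure $dx+|D^su|$. Then $Du=g\mu$, where $g=\nablaa u$ in
$\Omega\setminus S$ and $|g|=1$ in $S$. For $\xi\in\Rn$ define
\[
f(x,\xi):=\begin{cases}\xi\cdot g(x)-\phi^*(x,|\xi|),&x\notin S,\\ \xi\cdot g(x),&x\in S,\end{cases}
\qquad
F(x):=\begin{cases}\phi(x,|g(x)|),&x\notin S,\\ \phi'_\infty(x),&x\in S.\end{cases}
\]
The right-hand side of the claim is $\int_\Omega F\,d\mu$. Integrating by parts in
\eqref{eq:dualModular} and replacing $w$ by $-w$, we see that
\[
\rho_{V,\phi}(u)=\sup_{w\in C^1_0(\Omega;\Rn)}\int_\Omega f(x,w)\,d\mu .
\]
By \eqref{eq:biconjugate} outside $S$, and by $|g|=1$ in $S$,
\begin{equation}\label{eq:pointwise}
F(x)=\sup\big\{f(x,\xi)\,\big|\,\xi\in\Rn,\ |\xi|\le\phi'_\infty(x)\big\}
\quad\text{for every }x\in\Omega.
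\end{equation}

\emph{Upper bound.} Let $w\in C^1_0(\Omega;\Rn)$. If $\rho_{\phi^*}(|w|)=\infty$, then
$\int_\Omega f(x,w)\,d\mu=-\infty$. Otherwise $f(x,w)\le F$ by Lemma~\ref{lem:threshold}(2) and
\eqref{eq:pointwise}. Hence $\rho_{V,\phi}(u)\le\int_\Omega F\,d\mu$.

\emph{Lower bound.} Enumerate $\mathbb Q^n$ as $\xi_1,\xi_2,\dots$ and set
$U_i:=\{\phi'_\infty>|\xi_i|\}$. Let $f_i:=f(\cdot,\xi_i)$ in $U_i$ and $f_i:=0$ elsewhere. Every
$\xi\ne0$ is a limit of rational vectors of strictly smaller length, and $\phi^*(x,\cdot)$ is
increasing. Since also $f(x,0)=0$, it follows from \eqref{eq:pointwise} that
\[
F_m:=\max\{0,f_1,\dots,f_m\}\nearrow F .
\]
By monotone convergence, it suffices to show that $\int_\Omega F_m\,d\mu\le\rho_{V,\phi}(u)$ for
each $m$.

Split $\{F_m>0\}$ into disjoint $\mu$-measurable sets $A_1,\dots,A_m$ with $F_m=f_i$ in $A_i$. Then
$A_i\subset U_i$. Take any compact sets $K_i\subset A_i$. By Lemma~\ref{lem:threshold}(1), they have
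pairwise disjoint compact neighborhoods $N_i\subset U_i$, and $\phi^*(\cdot,|\xi_i|)$ is bounded in
$N_i$. For $j\in\mathbb N$, choose $\theta_{i,j}\in C^1_0(\Omega;[0,1])$ which equals $1$ in $K_i$ and
is supported in $\{x\in N_i\mid\dist(x,K_i)\le\frac1j\}$. Define the test functions
\[
w_j:=\sum_{i=1}^m\theta_{i,j}\,\xi_i .
\]
At each point, $w_j$ equals $\sum_i\chi_{K_i}\xi_i$ for all large $j$, so
$f(\cdot,w_j)\to\sum_i\chi_{K_i}f_i$. Moreover, $f(\cdot,w_j)$ vanishes outside $\bigcup_iN_i$, and
$|f(\cdot,w_j)|\le|\xi_i|\,|g|+\phi^*(\cdot,|\xi_i|)$ in $N_i$. Dominated convergence gives
\[
\rho_{V,\phi}(u)\ge\lim_{j\to\infty}\int_\Omega f(x,w_j)\,d\mu=\sum_{i=1}^m\int_{K_i}F_m\,d\mu .
\]
By the inner regularity of $\mu$, the supremum of the last sum over all choices of the sets $K_i$ is
$\sum_i\int_{A_i}F_m\,d\mu=\int_\Omega F_m\,d\mu$.
\end{proof}

The theorem covers energies which are discontinuous in $x$, such as the following.

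\begin{eg}
Let $E\subset\Omega$ be non-empty and relatively closed, and let $b:\Omega\to[1,2]$ be measurable.
Set $a(x):=b(x)\dist(x,E)^{n+1}$ and $\phi(x,t):=t+a(x)t^2$. Then $\phi'_\infty=1$ in $E$ and
$\phi'_\infty=\infty$ elsewhere. With $r:=|x-y|$ we have $a(x)\le2^{n+1}(a(y)+r^{n+1})$. If
$\phi(y,t)\le Kr^{-n}$, then $t\le Kr^{-n}$, and so
\[
\phi(x,t)\le t+2^{n+1}\big(a(y)t^2+Krt\big).
\]
By convexity, this gives (A1), and it gives the second condition of restricted (VA1) when $y\in E$.
When $x\in E$, that condition follows from $\phi(x,t)=t\le\phi(y,t)$. Thus Theorem~\ref{thm:main}
applies, although $b$ need not be continuous anywhere.
\end{eg}

\begin{rem}
After the integration by parts, the proof uses only that $Du$ is a finite Radon measure with values in
a Euclidean space. It therefore applies without change to the vector-valued dual modular of
Bertazzoni, Harjulehto, H\"ast\"o and Zappale \cite{BerHHZ_pp}, and to symmetric gradients as
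in \cite{BerDRZ_pp}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
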